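\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}

\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\sm}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Zt}{\Z_2}
\newcommand{\CO}{{\mathcal{O}}}
\newcommand{\CT}{{\mathcal{T}}}
\newcommand{\CF}{{\mathcal{F}}}
\newcommand{\CN}{{\mathcal{N}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\Ker}{{\mathrm{Ker}}}
\newcommand{\diag}{{\mathrm{diag}}}

\title[Lifting involutions to Kirchberg algebras]{A short proof that
involutions of K-theory lift to Kirchberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


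\subjclass[2020]{Primary 46L55; Secondary 20C10, 46L40, 46L80.}

\begin{document}

\begin{abstract}
Let $G_0$ and $G_1$ be countable abelian groups, each with an involution.
Benson, Kumjian, and Phillips showed that these data are realized
on K-theory by an order two automorphism of a unital Kirchberg algebra $A$
which satisfies the Universal Coefficient Theorem and has $[1_A] = 0$.
We give a short proof, which uses no integral representation theory
and no group cohomology.

The main step is an explicit resolution of length one,
by permutation modules, of an arbitrary abelian group with an involution.
To verify it, one needs to know only that
subgroups of free abelian groups are free.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

A Kirchberg algebra is a C*-algebra which is separable, nuclear, simple,
and purely infinite.
Suppose $A$ is a unital one which satisfies the
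Universal Coefficient Theorem (UCT), and that $[1_A] = 0$ in $K_0 (A)$.
Benson, Kumjian, and Phillips~\cite{BKP} proved that
each order two automorphism of $K_* (A)$ is induced by
an order two automorphism of $A$.
The purpose of this paper is to give a simpler proof.

By the classification theorem (\cite{Kr}; Theorem~4.2.4 of~\cite{Ph}),
a graded isomorphism between the K-groups of two
unital UCT Kirchberg algebras is induced by an isomorphism of the algebras,
provided it preserves the class of the unit.
So the problem is to construct one model for each
pair of countable abelian groups with involutions.
The existence of such models is the main theorem of~\cite{BKP}
(Theorem~4.3 there, and Theorem~\ref{Main} here).
It was motivated by Elliott's question of how nearly
the classification functor splits.

We know of three earlier proofs.
The one in~\cite{BKP} decomposes an arbitrary
$\Z$-free $\Z [\Zt]$-module into summands of rank one and two,
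using theorems of Hua and Reiner, of Benson and Goodearl, and of Bass.
Spielberg~\cite{Sp} treats all prime orders.
He uses the decomposition theorem of~\cite{BCK},
Levy's classification of finitely generated indecomposable modules,
and models built from graphs.
Katsura~\cite{Ka1, Ka2} treats all finite groups with
cyclic Sylow subgroups.
Specialized to $\Zt$, his argument shows that coflasque modules
are summands of permutation modules,
by a choice of basis modulo~$2$ and a cohomological criterion
for projectivity.
It continues with an Eilenberg swindle
and the analysis of a new class of algebras $\CO_{A, B}$.

Like Spielberg and Katsura, we start from a resolution of length one by
permutation modules.
(For finitely generated modules, such resolutions go back to
Arnold; see~\cite{Ar} and the introduction to~\cite{Ka1}.)
Both authors obtain it by studying the kernel of the canonical map
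$\Z [G] \to G$.
Our observation is that a different surjection onto $G$ has a kernel
for which an invariant basis can be written down at once.
This replaces all of the module theory by one short computation,
which we have not seen elsewhere.
It is special to order two, and it does not reprove
the decomposition theorem of~\cite{BKP}.

For the rest we keep the outline of~\cite{BKP}:
form a mapping cone as in Schochet's geometric resolutions~\cite{Sc},
adjoin a copy of $\CO_2$ to get a unit,
and apply Kumjian's construction~\cite{Kj} equivariantly.
(See also Theorem~2.1 of~\cite{Me} for the last step.)
Each step becomes shorter.
The homomorphism defining the cone is given by one formula,
with no cases.
The unitization needs neither $\CO_{\infty}$ nor Kasparov products.
Finally, pure infiniteness, which is proved in~\cite{Kj} by means of
Takesaki--Takai duality and the Connes spectrum,
is read off from a single limit.
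The device used there, compression by a sequence of isometries,
is a familiar one which goes back to Cuntz~\cite{Cu1}.
Beyond standard facts about K-theory, $\CO_2$, and the UCT,
the proof quotes only two general properties of
Pimsner's Toeplitz algebras, stated in Section~\ref{Sec:Kirchberg}.

Throughout, $\Z_n = \Z / n \Z$.
An involution is an automorphism whose square is the identity.
It may be trivial, whereas an automorphism of order two may not.
A map is equivariant if it intertwines the given involutions.

Section~\ref{Sec:Perm} contains the resolution,
and Section~\ref{Sec:Cone} turns it into a type~I C*-algebra.
The main theorem is proved in Section~\ref{Sec:Kirchberg},
where we also recover two known supplements to it.
Section~\ref{Sec:Example} carries out the construction for
a family of cyclic groups.

\section{Permutation modules over the group ring of $\Zt$}\label{Sec:Perm}

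In this section we do all of the algebra.
A $\Z [\Zt]$-module is the same thing as an abelian group with
an involution.
It is a \emph{permutation module} if it has a $\Z$-basis which
the involution maps to itself.
The following statement is essentially the case $p = 2$ of
Theorem~1.3 of~\cite{Sp}; the point is the proof.

\begin{lem}\label{Resolution}
Let $G$ be a countable abelian group with an involution $\gm$.
Then there is an equivariant exact sequence
\[
0 \longrightarrow R \longrightarrow P
  \stackrel{\ep}{\longrightarrow} G \longrightarrow 0
\]
in which $P$ and $R$ are countable permutation modules
with nontrivial involutions.
\end{lem}

\begin{proof}
Choose a countable free abelian group $F$ and a surjective homomorphism
$\pi \colon F \to G$ with nonzero kernel.
The subgroup
\[
T = \{ t \in F \colon \gm (\pi (t)) = \pi (t) \}
\]
is free and nonzero.
Let $P = F \oplus F \oplus T$, with the involution
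$s (a, b, t) = (b, a, t)$.
Bases of $F$ and $T$ give a basis of $P$ which is permuted by $s$.
Define $\ep \colon P \to G$ and $\sm \colon P \to F$ by
\[
\ep (a, b, t) = \pi (a) + \gm (\pi (b)) + \pi (t)
\qquad {\mbox{and}} \qquad
\sm (a, b, t) = a + b + t.
\]
Then $\ep$ is surjective and equivariant.
Set $R = \Ker (\ep)$.
The group $\sm (R) \subset F$ is free,
so we get a basis of $R$ by taking a basis of $R \cap \Ker (\sm)$
together with lifts of the members of a basis of $\sm (R)$.
We show that both parts can be chosen to be $s$-invariant.

If $a + b + t = 0$, then $\ep (a, b, t) = \gm (\pi (b)) - \pi (b)$.
This vanishes exactly when $b \in T$, and then $a = - b - t \in T$ too.
Hence
\[
R \cap \Ker (\sm) = \{ (a, \, b, \, - a - b) \colon a, b \in T \}.
\]
As $t$ runs through a basis of $T$, the elements
$(t, 0, -t)$ and $(0, t, -t)$ form a basis of this group,
and $s$ exchanges them in pairs.

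If $(a, b, t) \in R$, then
$\pi (a - b) = - \pi (b) - \gm (\pi (b)) - \pi (t)$ is fixed by $\gm$,
so $a - b \in T$.
Thus $(b, \, b, \, t + a - b)$ is in $P$.
It is fixed by $s$, and has the same images under $\ep$ and $\sm$
as $(a, b, t)$.
So every element of $\sm (R)$ has an $s$-fixed lift in $R$.
\end{proof}

\section{Realization by a mapping cone}\label{Sec:Cone}

In this section we realize the inclusion $R \to P$ by
an equivariant homomorphism of C*-algebras,
and its cokernel by the mapping cone.
The result is Proposition~3.3 of~\cite{BKP}.

We write $S C = C_0 ((0, 1), \, C)$ for the suspension of $C$.
Set
\[
J = \{ f \in C (S^1) \colon f (1) = 0 \},
\]
so that $K_0 (J) = 0$ and $K_1 (J) = \Z$.
For each $n \in \Z$, the formula $\psi_n (f) (z) = f (z^n)$ defines
a homomorphism $\psi_n \colon J \to J$
which induces multiplication by $n$ on $K_1 (J)$.
Note that $\psi_0 = 0$.

\begin{prp}\label{TypeI}
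Let $G_0$ and $G_1$ be countable abelian groups with involutions.
Then there is a separable type~I C*-algebra $B$
with an automorphism of order two
such that $K_i (B) \cong G_i$ equivariantly for $i = 0, 1$.
\end{prp}

\begin{proof}
It is enough to realize a pair of the form $(G, 0)$:
if $B_i$ realizes $(G_i, 0)$,
then $B_0 \oplus S B_1$ realizes $(G_0, G_1)$.

Apply Lemma~\ref{Resolution} to $G$,
and let $X$ and $Y$ be the $s$-invariant bases of $P$ and $R$ found there.
Expand each $y \in Y$ as a finite sum $y = \sum_{x \in X} n (x, y) x$.
Then $n (s x, s y) = n (x, y)$.
Set
\[
C_R = c_0 (Y) \otimes J
\qquad {\mbox{and}} \qquad
C_P = c_0 (X) \otimes K (l^2 (Y)) \otimes J.
\]
Give these algebras the involutions induced by the action of $s$
on $X$ and $Y$, with the trivial action on $J$.
Both have trivial $K_0$.
Write $\chi_x$ for the characteristic function of a point $x$.
We identify $K_1 (C_P)$ with $P$ by letting $x \in X$ correspond
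to the image of $1 \in K_1 (J)$ under
$f \mapsto \chi_x \otimes e \otimes f$,
where $e$ is a rank one projection.
The choice of $e$ is immaterial, so this identification is equivariant.
Likewise $K_1 (C_R) = R$.

Let $e_y \in K (l^2 (Y))$ be the projection on the coordinate $y$,
and define $\ph \colon C_R \to C_P$ by
\[
\ph (\chi_y \otimes f)
 = \sum_{x \in X} \chi_x \otimes e_y \otimes \psi_{n (x, y)} (f).
\]
Each sum is finite, and the projections $\chi_x \otimes e_y$
are mutually orthogonal.
So $\ph$ is a homomorphism, and
$\ph_* (y) = \sum_x n (x, y) x$.
That is, $\ph_*$ is the inclusion of $R$ in $P$.
Since $n (s x, s y) = n (x, y)$, the map $\ph$ is equivariant.

Let $B$ be the mapping cone of $\ph$.
It consists of the pairs $(h, c)$ in $C_0 ((0, 1], \, C_P) \oplus C_R$
with $h (1) = \ph (c)$, and it inherits an involution.
The equivariant extension
$0 \to S C_P \to B \to C_R \to 0$
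shows that $B$ is separable and of type~I,
and that its involution is nontrivial.
Under the natural isomorphism $K_0 (S C_P) \cong K_1 (C_P)$,
the index map of this extension is $\ph_*$, up to sign
(Section~15.3 of~\cite{Bl}).
So the six term sequence is an equivariant exact sequence
\[
0 \longrightarrow K_1 (B) \longrightarrow R
  \stackrel{\ph_*}{\longrightarrow} P
  \longrightarrow K_0 (B) \longrightarrow 0.
\]
Therefore $K_1 (B) = 0$, and $K_0 (B) \cong P / R \cong G$ equivariantly.
\end{proof}

\section{From the cone to a Kirchberg algebra}\label{Sec:Kirchberg}

We now enlarge $B$ twice, equivariantly and without changing its K-theory.
The first enlargement supplies a unit, and the second makes the algebra
purely infinite and simple.

Let $\CN$ be the class of separable nuclear C*-algebras satisfying the UCT.
It contains $\CO_2$ and all separable type~I algebras,
it is closed under extensions,
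and it contains every separable nuclear algebra
which is KK-equivalent to one of its members.
(See~\cite{RS} and Sections~22.3 and~23.10 of~\cite{Bl}.)
Recall also that $K_* (\CO_2) = 0$~\cite{Cu2}.
The first lemma is a lighter version of Proposition~4.1 of~\cite{BKP}.

\begin{lem}\label{Unit}
Let $B \in \CN$ have an involution $\bt$.
Then there are a unital algebra $D \in \CN$,
an involution $\dt$ of $D$ which fixes a unital copy of $\CO_2$ pointwise,
and an injective equivariant homomorphism $B \to D$
which is an isomorphism on K-theory.
\end{lem}

\begin{proof}
Represent $\CO_2$ unitally on $l^2$, and let $B^+$ be $B$ with a new
unit adjoined.
Set
\[
D = B \otimes K (l^2) + 1 \otimes \CO_2
  \subset B^+ \otimes_{\min} L (l^2),
\]
and let $\dt$ be the restriction of $\bt^+ \otimes \id$.
Then $B \otimes K (l^2)$ is an ideal in $D$ with quotient $\CO_2$.
So $D \in \CN$, and, for a rank one projection $e$,
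the map $b \mapsto b \otimes e$ is an isomorphism on K-theory.
\end{proof}

Next we recall the Toeplitz algebras of~\cite{Pm}.
Inner products are linear in the second variable.
Let $D$ be a separable unital C*-algebra,
and let $E$ be a full, countably generated Hilbert $D$-module
with a faithful unital left action of $D$ by adjointable operators.
The Fock module is
\[
\CF = D \oplus E \oplus (E \otimes_D E) \oplus \cdots,
\]
and $\CT_E \subset L (\CF)$ is the C*-algebra generated by
the left action of $D$ and the creation operators
$\eta \mapsto \zeta \otimes \eta$, for $\zeta \in E$.
We use two facts which hold for every such $E$:
\begin{itemize}
\item[(T1)]
The inclusion $D \to \CT_E$ is a KK-equivalence
(Theorem~4.4 of~\cite{Pm}).
\item[(T2)]
If $D$ is nuclear, then so is $\CT_E$ (Theorem~4.6.25 of~\cite{BO}).
\end{itemize}

The algebra in the next proof is the one from~\cite{Kj},
and the involution is the one from Proposition~4.2 of~\cite{BKP}.
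Taking a representation of infinite multiplicity
lets us check pure infiniteness by hand.

\begin{prp}\label{Toeplitz}
Let $D \in \CN$ be unital and nonzero, with an involution $\dt$.
Then $D$ is a unital subalgebra of a Kirchberg algebra $A \in \CN$,
in such a way that the inclusion is an isomorphism on K-theory
and $\dt$ extends to an involution $\af$ of $A$.
\end{prp}

\begin{proof}
Let $\rho_0$ be a faithful unital representation of $D$
on a separable Hilbert space $H_0$.
Let $\rho \colon D \to L (H)$ be the direct sum of a sequence of copies
of $\rho_0 \oplus (\rho_0 \circ \dt)$,
and let $u \in L (H)$ exchange the two summands in each copy.
Then $u^2 = 1$ and $u \rho (a) u = \rho (\dt (a))$ for $a \in D$.
Let $E$ be the Hilbert $D$-module $H \otimes D$,
with the left action $\rho \otimes 1$, and set $A = \CT_E$.
By (T1) and~(T2), we have $A \in \CN$,
and $D \to A$ is an isomorphism on K-theory.

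For $\xi \in H$, let $v_{\xi}$ be the creation operator of $\xi \otimes 1$.
That of $\xi \otimes a$ is then $v_{\xi} a$,
so $A$ is generated by $D$ and the $v_{\xi}$.
We have
\[
v_{\xi}^* v_{\eta} = \langle \xi, \eta \rangle 1
\qquad {\mbox{and}} \qquad
a v_{\xi} = v_{\rho (a) \xi}
\]
for $\xi, \eta \in H$ and $a \in D$.
Hence $A$ is the closed linear span of the words
\begin{equation}\label{Eq:Words}
v_{\eta_1} \cdots v_{\eta_k} \, a \, v_{\zeta_1}^* \cdots v_{\zeta_l}^*,
\qquad k, l \geq 0, \quad a \in D, \quad \eta_i, \zeta_j \in H.
\end{equation}

The map $w = u \otimes \dt$ on $E$ satisfies
$w (a \zeta b) = \dt (a) w (\zeta) \dt (b)$ and
$\langle w \zeta, w \zeta' \rangle = \dt (\langle \zeta, \zeta' \rangle)$
for $a, b \in D$ and $\zeta, \zeta' \in E$.
So conjugation by $\dt \oplus w \oplus (w \otimes w) \oplus \cdots$
is an involution of the C*-algebra $L (\CF)$.
It sends $a$ to $\dt (a)$ and $v_{\xi}$ to $v_{u \xi}$,
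and we let $\af$ be its restriction to $A$.

It remains to prove that $A$ is purely infinite and simple.
Let $\Omega = 1 \in D \subset \CF$,
and define $\omega \colon A \to D$ by
$\omega (x) = \langle \Omega, x \Omega \rangle$.
Given $\xi \in H_0$, let $\xi_n \in H$ be the corresponding vector
in the $n$-th copy of $\rho_0$.
We claim that, in norm,
\begin{equation}\label{Eq:Limit}
\lim_{n \to \infty} v_{\xi_n}^* x v_{\xi_n}
  = \langle \xi, \, \rho_0 (\omega (x)) \xi \rangle 1
\qquad {\mbox{for all $x \in A$.}}
\end{equation}
Since $\| v_{\xi_n} \| = \| \xi \|$ for all $n$,
we may assume that $x$ is a word as in~(\ref{Eq:Words}).
If $k = l = 0$, every term of the sequence equals the right hand side.
Otherwise, both sides are zero:
the left because $\xi_n \to 0$ weakly,
so that $v_{\xi_n}^* v_{\eta} \to 0$ for all $\eta \in H$,
and the right because $v_{\eta}^* \Omega = 0$.
The claim follows.

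Now let $x \in A$ be nonzero.
As $A \Omega$ is dense in $\CF$, there is $y \in A$ with
$x y \Omega \neq 0$.
Then $d = \omega (y^* x^* x y)$ is positive and nonzero,
so we can choose $\xi \in H_0$ with
$\langle \xi, \rho_0 (d) \xi \rangle = 1$.
By~(\ref{Eq:Limit}), the element
$v_{\xi_n}^* y^* x^* x y v_{\xi_n}$ is invertible for large $n$.
Hence $b x c = 1$ for some $b, c \in A$.
For a unital C*-algebra other than $\C$, this property
characterizes being purely infinite and simple
(Proposition~4.1.1 of~\cite{Ro}).
Finally, $A \neq \C$ since $A$ contains isometries with orthogonal ranges.
\end{proof}

\begin{thm}\label{Main}
For $i = 0, 1$, let $G_i$ be a countable abelian group
with an involution $\gm_i$.
Then there are a unital UCT Kirchberg algebra $A$ with $[1_A] = 0$,
an automorphism $\af$ of $A$ of order two,
and isomorphisms $\mu_i \colon G_i \to K_i (A)$
such that $\af_* \circ \mu_i = \mu_i \circ \gm_i$ for $i = 0, 1$.
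\end{thm}

\begin{proof}
Proposition~\ref{TypeI}, Lemma~\ref{Unit}, and Proposition~\ref{Toeplitz}
give equivariant embeddings $B \to D \to A$
and equivariant isomorphisms
\[
G_i \cong K_i (B) \cong K_i (D) \cong K_i (A).
\]
The involution $\af$ has order two because it is nontrivial on $B$.
Since $A$ contains $\CO_2$ unitally, $[1_A] = 0$.
\end{proof}

The same model gives two further known results.
The first, due to Spielberg~\cite{Sp}, removes the restriction on the unit.
We cut down by a fixed projection, as in Theorem~3.3 of~\cite{Ka2}.

\begin{cor}\label{AnyUnit}
Let $g \in G_0$ satisfy $\gm_0 (g) = g$.
Then Theorem~\ref{Main} holds with $[1_A] = \mu_0 (g)$
in place of $[1_A] = 0$.
\end{cor}

\begin{proof}
Let $A$, $\af$, and $\mu_0$ be as constructed above,
and let $A^{\af}$ be the fixed point algebra.
In the resolution of $G_0$ we have $g = \ep (0, 0, t)$ for some $t \in T$.
So $g$ is an integer combination of elements $\ep (x)$
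with $x \in X$ and $s x = x$.
Let $e \in K (l^2 (Y))$ be an invariant rank one projection,
such as the one onto the span of $\chi_y + \chi_{s y}$ for some $y \in Y$.
For $x$ as above, the map $f \mapsto \chi_x \otimes e \otimes f$
takes $J$ to fixed elements of $C_P$.
Its suspension gives a homomorphism $S J \to A^{\af} \subset A$
which sends a generator of $K_0 (S J)$ to $\mu_0 (\ep (x))$.
Hence $\mu_0 (g)$ is the image of a class $[q_1] - [q_2]$,
with $q_1$ and $q_2$ projections in some $M_n (A^{\af})$.

Since $A^{\af}$ contains $\CO_2$ unitally, this class is
$[q_1 \oplus (1 - q_2)]$, and $q_1 \oplus (1 - q_2)$ is equivalent to
a projection $q \in A^{\af}$.
Let $s_1$ and $s_2$ be the generators of $\CO_2$, and set
$p = s_1 s_1^* + s_2 q s_2^*$.
Then $p$ is nonzero and fixed, and $[p] = \mu_0 (g)$.
The full corner $p A p$ is a unital UCT Kirchberg algebra,
and its inclusion in $A$ is an equivariant isomorphism on K-theory.
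The restriction of $\af$ to $p A p$ has order two, since
$a \mapsto s_1 a s_1^*$ embeds $A$ equivariantly in it.
\end{proof}

The second is Theorem~4.7 of~\cite{BKP}.
We use the duality argument given there,
but need no separate construction for trivial modules.

\begin{cor}\label{EqK}
Every countable $\Zt$-graded module $G_*$ over the representation ring
$R (\Zt)$ is the equivariant K-theory of an action of $\Zt$
on a unital Kirchberg algebra whose crossed product is
again a Kirchberg algebra.
\end{cor}

\begin{proof}
The sign character acts on $G_*$ as an involution.
Let $(A, \af)$ be the model constructed for it in Theorem~\ref{Main}.
For a unit vector $\xi \in H_0$, the proof of~(\ref{Eq:Limit}) shows that
$v_{u \xi_n}^* x v_{\xi_n} \to 0$ for all $x \in A$,
because $\langle u \xi_n, \rho (a) \xi_n \rangle = 0$ for $a \in D$.
A unitary $x$ implementing $\af$ would satisfy
$v_{u \xi_n}^* x v_{\xi_n} = x$ for all $n$.
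So $\af$ is outer.
Reduced crossed products by outer actions of discrete groups
preserve the class of purely infinite simple algebras
(Lemma~10 of~\cite{KK}),
so $A' = A \rtimes_{\af} \Zt$ is a unital Kirchberg algebra.

Give $A'$ the dual action.
Then $K_*^{\Zt} (A') \cong K_* (A' \rtimes \Zt)$,
with the sign character acting through the second dual action
(Proposition~2.7.10 of~\cite{PhT}, applied to $A'$ and $S A'$).
By Takai duality, $A' \rtimes \Zt \cong A \otimes M_2$,
and the second dual action is the tensor product of $\af$
with an inner action.
Both assertions follow.
\end{proof}

\section{A worked example}\label{Sec:Example}

In this section we write out the resolution and the homomorphism $\ph$
for some cyclic groups.
The first of them is the group treated by other means
in Example~5.1 of~\cite{BKP}.

\begin{exa}\label{Cyclic}
Let $k \geq 2$, let $G = \Z_{k^2 - 1}$, and let $\gm$ be multiplication
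by $k$.
Take $F = \Z$, with $\pi$ the quotient map.
Then $T = (k + 1) \Z$, and $P$ has the basis
\[
x_1 = (1, 0, 0), \qquad x_2 = (0, 1, 0), \qquad x_3 = (0, \, 0, \, k + 1).
\]
An element $(a, b, t) \in P$ is in $R$ exactly when
$k^2 - 1$ divides $a + k b + t$,
and in that case $k - 1$ divides $a + b + t$.
So $\sm (R) = (k - 1) \Z$, and the generator $k - 1$ has the fixed lift
$(-1, \, -1, \, k + 1)$.
Lemma~\ref{Resolution} therefore gives the basis
\[
y_1 = (k + 1) x_1 - x_3, \qquad y_2 = (k + 1) x_2 - x_3, \qquad
y_3 = x_3 - x_1 - x_2
\]
of $R$.
Here $C_R = J \oplus J \oplus J$ and
$C_P = M_3 (J) \oplus M_3 (J) \oplus M_3 (J)$.
The three components of $\ph (f_1, f_2, f_3)$,
evaluated at $z \in S^1$, are
\begin{gather*}
\diag \big( f_1 (z^{k + 1}), \, 0, \, f_3 (z^{-1}) \big), \qquad
\diag \big( 0, \, f_2 (z^{k + 1}), \, f_3 (z^{-1}) \big), \\
\diag \big( f_1 (z^{-1}), \, f_2 (z^{-1}), \, f_3 (z) \big).
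\end{gather*}
The involutions exchange the indices $1$ and $2$,
both among the summands and within the matrices.

Applied to the cone of $\ph$, Lemma~\ref{Unit} and
Proposition~\ref{Toeplitz} produce a unital UCT Kirchberg algebra
with $K_0 = G$, $K_1 = 0$, and $[1] = 0$.
By the classification theorem, it is $M_{k^2 - 1} (\CO_{k^2})$.
So this algebra has an automorphism of order two
which acts on $K_0$ as multiplication by $k$.
For $k = 2$ we get the nontrivial automorphism of $K_0 (M_3 (\CO_4))$.
\end{exa}

\end{document}
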